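# Diffusion without Mixing, and Mixing without Diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karve, Rose, and Campbell proposed identifying chaos through the diffusion of a time-integrated observable, the "observable drift," and attributed this diffusion to mixing. Their argument needs a rate of correlation decay and assumes that the correlations do not cancel. We prove diffusion without either assumption. If a smooth map or flow has a partially hyperbolic attractor, then for almost every smooth observable the drift variance grows at least as $N^{1-o(1)}$ along almost every trajectory in the basin. The exponent is optimal, and the system need not be mixing or even ergodic. We also show that mixing alone does not suffice. We construct a smooth Hamiltonian with a strongly mixing energy surface on which every analytic observable has a bounded drift and a smooth adiabatic gauge potential.

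> **A running total of measurements on a chaotic system often looks like a random walk. This has recently been used to connect the butterfly effect with the sensitivity of a system to slow changes of its parameters. The usual explanation is that a chaotic system forgets its past, which is hard to verify and fails when chaotic and regular motion coexist. We show that one dominant, uniformly unstable direction already forces typical running totals to spread at the random-walk exponent or faster, whatever the other degrees of freedom do. We also exhibit a system that forgets its past, yet whose running totals stay within a fixed distance of their linear trend for every analytic observable.**

## I. Introduction

The adiabatic gauge potential (AGP) measures the response of stationary states to slow deformations, and its divergence has been proposed as a common definition of quantum and classical chaos [1, 2]. Along a classical trajectory, the AGP changes by the time integral of the perturbation. Karve, Rose, and Campbell [3] extended this quantity to general dynamical systems under the name *observable drift*. They argued that the drift diffuses in mixing systems, and concluded that chaos in the mixing and adiabatic senses are equivalent. Later work with Polkovnikov relates the same low-frequency fluctuations to dissipation under slow driving [4].

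These arguments convert an assumed correlation decay, or an assumed low-frequency spectrum, into a growth law. A bound on correlations, however, only bounds the drift from above. A lower bound must exclude cancellations, which Ref. [3] sets aside as exceptional.

The rigorous lower bounds that we know for broad classes of chaotic systems use detailed statistical structure. This may be a Young tower [5, 6], strong positive recurrence [7], or a quantitative mixing hypothesis for a partially hyperbolic system [8]. For partially hyperbolic systems with the accessibility property, Wilkinson [9] characterizes the observables of the form $u\circ f-u$ with $u$ continuous, but this gives no growth rate for the others. Neutral directions are the main difficulty, since the motion along them can be regular, sticky, or non-ergodic.

Our main result is a lower bound that needs no information about those directions. It holds for every smooth partially hyperbolic attractor, and along individual trajectories. For Hamiltonian systems in this class, it proves that the regularized AGP norm diverges with at least the exponent associated with thermalizing systems in Ref. [4].

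Our second result concerns the cancellations. Mixing is known to be compatible with subpolynomial drift in area-preserving flows with saddles [10, 11]. There the drift is still unbounded whenever the value of the observable at a saddle differs from its mean. We construct mixing flows in which the drift is bounded for a whole dense algebra of observables. Thus mixing need not be visible in the AGP of any analytic perturbation.

Section II defines the drift. Sections III and IV describe the two results, Sec. V gives examples, and Sec. VI lists what remains open. Formal statements and complete proofs are in Appendices A and B.

## II. Observable Drift

Let $x_n=f^n(x)$ be a trajectory, let $S_n=\sum_{m=0}^nO(x_m)$, and let $\bar O(x)$ be the time average of the observable $O$. The drift of Ref. [3] is $\Delta_n=S_n-(n+1)\bar O(x)$, and $\sigma_N^2(x)$ is the variance of the numbers $\Delta_0,\dots,\Delta_N$. The diffusion exponent is
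$$
\gamma(N)=\frac{\ln\langle\sigma_N^2\rangle}{\ln N},
$$
where the brackets average over initial conditions. The values $\gamma=0$ and $\gamma\ge1$ are classified as regular and chaotic, respectively.

Since we do not assume that time averages exist, we use the *detrended variance*
$$
s_N^2(x;O)=\min_{b,c}\frac1{N+1}\sum_{n=0}^N|S_n-b-cn|^2. \tag{1}
$$
Whenever $\bar O(x)$ exists we have $\sigma_N^2\ge s_N^2$, so a lower bound on $s_N^2$ is the stronger statement. The map $O\mapsto s_N(x;O)$ is a seminorm. Discarding terms from the sum gives
$$
(N+1)\,s_N^2(x;O)\ge(N'+1)\,s_{N'}^2(x_p;O)\qquad(p+N'\le N). \tag{2}
$$
For a flow $\Phi_t$, the quantities $\Delta(t)$, $\sigma^2(t)$, and $s^2(t)$ are defined with integrals in place of sums.

## III. Chaos in the Partially Hyperbolic Sense

We call an attractor *partially hyperbolic* if it has at least one uniformly expanding direction that stretches faster than the remaining ones. Those may contract, expand, or do neither. The attractor may be the whole phase space or a compact energy surface.

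Proposition 1 states that, for any such $C^\infty$ system and almost every smooth observable,
$$
\liminf_{N\to\infty}\frac{\ln s_N^2(x;O)}{\ln N}\ge1 \tag{3}
$$
for Lebesgue-almost every $x$ in the basin. "Almost every observable" is meant in the sense of prevalence [12]. By Fatou's lemma, $\liminf\gamma(N)\ge1$ for every initial density on the basin for which $\gamma$ is defined.

The proof uses observables that oscillate rapidly along the unstable direction. Successive measurements of such a wave packet oscillate on different spatial scales, so they are nearly uncorrelated even in a non-ergodic system. The error is smaller than any power of the wavelength. A wavelength $N^{-o(1)}$ therefore produces diffusive fluctuations up to time $N$. A typical smooth observable contains that wavelength with amplitude $N^{-o(1)}$, which gives Eq. (3).

Now consider a partially hyperbolic energy surface with its microcanonical measure. Let $\nu$ be the spectral measure of a perturbation $V$. Its AGP norm with frequency cutoff $\mu$ is [1, 4]
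$$
\|\mathcal A(\mu)\|^2=\int\frac{\omega^2}{(\mu^2+\omega^2)^2}\,d\nu(\omega).
$$
Appendix A 4 deduces from Eq. (3) that, for almost every smooth $V$,
$$
\|\mathcal A(\mu)\|^2\ge\mu^{-1+o(1)}\qquad(\mu\to0). \tag{4}
$$
Every such system is therefore chaotic in the adiabatic sense.

## IV. Chaos in the Mixing Sense

Consider the flow
$$
\dot x=\alpha/w(x),\qquad x\in\mathbb T^3=\mathbb R^3/\mathbb Z^3, \tag{5}
$$
where $\alpha$ is a constant vector and $w$ is a positive probability density. It preserves $w\,dx$. Write $X=w^{-1}\alpha\cdot\nabla$ for its generator and $\langle O\rangle=\int Ow\,dx$.

Proposition 2 provides strongly mixing flows of this form for which every observable in Table I satisfies $O-\langle O\rangle=Xu$, with $u$ as regular as the flow. On every trajectory,
$$
\Delta(t)=u(\Phi_tx)-u(x), \tag{6}
$$
so the drift is bounded uniformly in $x$ and $t$.

| Regularity of the mixing flow | Observables with bounded drift |
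|---|---|
| $C^r$, for any prescribed finite $r\ge2$ | all $C^\infty$ functions |
| $C^\infty$ | all analytic and Gevrey functions |
| real-analytic | all trigonometric polynomials |

*Table I. Three versions of the construction. In the first, correlations of smooth observables decay polynomially.*

Mixing is produced by shearing alternately along two coordinates. This mechanism is due to Fayad [13], who used frequency vectors of a type introduced by Yoccoz; see also Ref. [14]. Our addition is to take $w$ to be a Riesz product [15] and to observe the cancellation this causes.

The drift is the integral of $w(O-\langle O\rangle)$ along a straight line, so it can grow only through Fourier modes that vary slowly on that line. In a product, each slow mode multiplies the entire faster part of the density. It then enters $wO$ and $w\langle O\rangle$ with the same amplitude, provided that its wavenumber exceeds those present in $O$, and it drops out of the difference.

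Reference [3] asks whether higher moments of the drift can distinguish levels of the ergodic hierarchy. For the observables in Table I, their growth cannot: all moments are bounded, as they are for a linear flow with Diophantine frequencies.

## V. Examples

### A. Cat Map

Smooth observables of a hyperbolic toral automorphism have summable correlations, so $\langle\sigma_N^2\rangle=O(N)$. The exponent in Eq. (3) therefore cannot be raised. Nor can "almost every" be replaced by "every," since $O=u\circ f-u$ has bounded drift.

### B. Coupled Standard Map

Take the product of the Chirikov standard map, at any non-linearity, with a cat map whose expanding eigenvalue exceeds the largest stretching factor of the standard map. This product is partially hyperbolic, and so is every smooth perturbation that is small in the $C^1$ norm [16]. Equation (3) holds for all these couplings, conservative or dissipative. No knowledge of the islands, the stickiness, or the ergodic components is needed. The standard map can be replaced by any smooth diffeomorphism of a closed manifold.

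### C. A Mixing Hamiltonian

The flows in Table I have $\alpha=(\alpha_1,\alpha_2,1)$. Following examples of Zehnder and Herman [17], give $\mathbb T^3\times\mathbb R$ the constant symplectic form
$$
\varpi=(dx_1-\alpha_1dx_3)\wedge(dx_2-\alpha_2dx_3)+dx_3\wedge dE,
$$
and let $H=E/w(x)$. On the surface $H=0$ we have $\iota_X\varpi=dE/w=dH$. The Hamiltonian flow there is Eq. (5), and the microcanonical measure is $w\,dx$.

This surface is mixing, so it has the global sensitivity to initial conditions established in Proposition 1 of Ref. [3]. Nevertheless, each perturbation in Table I has a bounded AGP, $\mathcal A=-u$, defined on the entire surface.

## VI. Conclusions

One dominant, uniformly expanding direction forces a diffusion exponent of at least one for typical smooth observables. This proves the passage from trajectory instability to adiabatic sensitivity on a $C^1$-open class of smooth systems, with no statistical hypothesis. Mixing, by contrast, can go undetected by all analytic observables at once.

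Several questions remain. We do not know whether $N^{1-o(1)}$ can be improved to $cN$ in this generality. Our proof also uses uniform expansion, so it does not cover systems known only to have a positive Lyapunov exponent. Finally, the observables in Table I are more regular than the flow. Appendix B 4 shows that such a gap is unavoidable for flows of the form (5), and we do not settle whether it can be closed in other systems.

## Appendix A: Partially Hyperbolic Systems

**Definition 1.** Let $f$ be a $C^\infty$ diffeomorphism of a closed manifold $M$, and let $U$ be a nonempty open set with $f(\bar U)\subset U$. The set $\Omega=\bigcap_{n\ge0}f^n(U)$ is a *partially hyperbolic attractor* if the following holds. There are a continuous invariant splitting $T_\Omega M=E^u\oplus E^{cs}$, with $E^u$ of constant positive dimension, and an integer $p\ge1$ such that
$$
|Df^pv|\ge2\max\{1,|Df^pv'|\}
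$$
for all unit vectors $v\in E^u$ and $v'\in E^{cs}$ at the same point. The *basin* is $\bigcup_{n\ge0}f^{-n}(U)$.

For a $C^\infty$ flow we require that $\Phi_t(\bar U)\subset U$ for all $t>0$, that the splitting be flow-invariant and satisfy this inequality for $f=\Phi_1$, and that $\Omega$ contain no equilibrium.

**Definition 2** [12]. A property holds for *almost every smooth observable* if there is a random function $Y$, with values in a compact subset of $C^\infty(M,\mathbb R)$, such that for each $O_0\in C^\infty(M,\mathbb R)$ the function $O_0+Y$ has the property almost surely.

**Proposition 1.** *Let a $C^\infty$ diffeomorphism or flow have a partially hyperbolic attractor. For almost every smooth observable, Eq. (3), or its continuous-time version, holds at Lebesgue-almost every point of the basin.*

We first treat maps, using three lemmas. Constants $c,C>0$ may change from line to line. They never depend on times or wavenumbers.

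### 1. Wave Packets

By compactness, there are finitely many pairs of real smooth functions $(\chi_a,\phi_a)$, $1\le a\le A$, such that $0\le\chi_a\le1$, $\sum_a\chi_a^2>0$ on $\Omega$, and $d\phi_a|_{E^u}\neq0$ on $\Omega\cap\operatorname{supp}\chi_a$. For integers $k\ge1$, put
$$
\psi_{a,k}=\chi_ae^{ik\phi_a}.
$$

For a tangent plane $P$ with the dimension of $E^u$, let $T_P=Df|_P$. Let $T_P^\perp$ be the map induced by $Df$ between the orthogonal complements of $P$ and $Df(P)$. We use two standard facts.

First, there is an adapted metric in which the two bundles are orthogonal and both expansion and domination are strict after one step [18]. The resulting strict inequalities persist for nearby planes and for a nearby smooth metric, which we fix.

Second, narrow unstable cones are forward invariant near $\Omega$ [16]. Thus $\{E^u_x:x\in\Omega\}$ has arbitrarily small compact neighborhoods $\mathcal K$, in the bundle of tangent planes, with $Df(\mathcal K)\subset\mathcal K$.

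Taking $\mathcal K$ small, we obtain $\Lambda>1$ and $c_0>0$ such that every $P\in\mathcal K$, with base point $x$, satisfies
$$
\|T_P^{-1}\|\le\Lambda^{-1},\qquad\|T_P^\perp\|\,\|T_P^{-1}\|\le1, \tag{A1}
$$
$$
\sum_a\chi_a(x)^2\ge c_0,\qquad\|d\phi_a|_P\|\ge c_0\ \text{ if }x\in\operatorname{supp}\chi_a. \tag{A2}
$$

Each point of $\Omega$ lies in a coordinate box foliated by parallel discs whose tangent planes belong to $\mathcal K$. Fix a smooth probability density $\rho$ that is positive near $\Omega$ and is a finite sum of smooth functions compactly supported in such boxes. Write $\mathbb E$ for integration against $\rho$. By Fubini's theorem, $\mathbb E$ can be computed by integrating first over the discs $D$, with their coordinate volume $dz$. We only consider points in these compact supports.

The first lemma is the usual graph-transform estimate [16], in the form that we need.

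**Lemma 1.1.** *For each $z\in D$ and $n\ge0$, there is a local coordinate $y$ on $D$, centered at $z$, with the following properties at $y=0$.*

1. *The derivative of $y\mapsto x_n$ is an isometry onto its image.*
2. *For $0\le m\le n$ and $j\ge1$, the $j$th derivative of $y\mapsto x_m$, in normal coordinates, has norm at most $C_j\Lambda^{m-n}$.*
3. *If $dz=J(y)\,dy$, the $j$th derivative of $\ln J$ has norm at most $C_j$ for $j\ge1$.*

*The constants do not depend on $D$, $z$, $m$, or $n$.*

*Proof.* Let $P_m$ be the tangent plane of $f^m(D)$ at $f^m(z)$. In normal coordinates split as $P_m\oplus P_m^\perp$, the disc $f^m(D)$ is locally the graph of a function $G_m$ with $G_m(0)=0$ and $DG_m(0)=0$. Write $f=(f_1,f_2)$ in these coordinates and set $g_m(y)=f_1(y,G_m(y))$. Then $Dg_m(0)=T_{P_m}$, and
$$
G_{m+1}(g_m(y))=f_2(y,G_m(y)).
$$
Differentiate $j\ge2$ times at zero. Since $DG_{m+1}(0)=0$, we get
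$$
D^jG_{m+1}(T_{P_m}\cdot,\dots,T_{P_m}\cdot)=T_{P_m}^\perp D^jG_m+\mathcal R,
$$
where $\mathcal R$ is a polynomial in derivatives of $f$ and in derivatives of $G_m,G_{m+1}$ of order less than $j$. If those are uniformly bounded, Eq. (A1) gives
$$
\|D^jG_{m+1}\|\le\Lambda^{-1}\|D^jG_m\|+C_j.
$$
By induction on $j$, every derivative of $G_m$ at zero is bounded uniformly in $m$. The same follows for $g_m$ and for its local inverse $h_m$, and $\|Dh_m\|\le\Lambda^{-1}$.

Take $y$ to be the graph coordinate at time $n$, which gives property 1. The graph coordinate at time $m$ is $H_m(y)$, where $H_n=\mathrm{id}$ and $H_m=h_m\circ H_{m+1}$. Clearly $\|DH_m\|\le\Lambda^{m-n}$.

For $j\ge2$, every term in the chain rule for $D^jH_m$, except $Dh_m\,D^jH_{m+1}$, contains at least two lower derivatives of $H_{m+1}$. Induction on $j$ therefore gives
$$
\|D^jH_m\|\le\Lambda^{-1}\|D^jH_{m+1}\|+C_j\Lambda^{2(m-n)}.
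$$
Multiplying by $\Lambda^{n-m}$ and summing yields $\|D^jH_m\|\le C_j\Lambda^{m-n}$. Since $x_m=(H_m,G_m\circ H_m)$, property 2 follows.

Finally, if $J_0$ is the density of $dz$ in the graph coordinate at time zero, then
$$
\ln J=(\ln J_0)\circ H_0+\sum_{m<n}(\ln|\det Dh_m|)\circ H_{m+1}.
$$
The outer functions have bounded derivatives, so each derivative of this sum is bounded by a geometric series. ∎

The next lemma integrates by parts along expanding discs, a device familiar from the Fourier analysis of transfer operators [19]. Its essential feature is that the bound is uniform in time.

**Lemma 1.2.** *There are an integer $\ell\ge1$ and a nonincreasing function $\epsilon(k)$, decaying faster than every power of $k$, with the following property. If $\psi=\psi_{a,k}$, $1\le p\le3$, and $0\le n_1,\dots,n_p\le n-\ell$, then*
$$
\Bigl|\mathbb E\Bigl[\psi(x_n)\prod_{i=1}^p\psi^\pm(x_{n_i})\Bigr]\Bigr|\le\epsilon(k),
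$$
*where each $\psi^\pm$ is $\psi$ or $\bar\psi$.*

*Proof.* On a disc $D$, the integrand is $Be^{ik\Theta}$. Here $B$ is smooth, compactly supported, and independent of $k$, and
$$
\Theta=\phi_a(x_n)+\sum_i\pm\phi_a(x_{n_i}).
$$
Give $D$ the metric pulled back by $f^n$. By Eq. (A2) and Lemma 1.1,
$$
|\nabla\Theta|\ge c_0-C\Lambda^{-\ell}\ge c_0/2
$$
on the support of $B$, once $\ell$ is large.

Put $v=\nabla\Theta/|\nabla\Theta|^2$ and $\mathcal DB=\operatorname{div}(Bv)$, with the divergence taken relative to $dz$. Integrating by parts $j$ times gives
$$
\int_DBe^{ik\Theta}\,dz=(i/k)^j\int_D(\mathcal D^jB)\,e^{ik\Theta}\,dz.
$$
To bound $\mathcal D^jB$ at a point, use the coordinate of Lemma 1.1 centered there. In it,
$$
\mathcal DB=\sum_i\partial_i(Bv^i)+B\sum_iv^i\partial_i\ln J.
$$
The functions $B$, $d\Theta$, $d\ln J$, the metric, and its inverse are bounded at that point together with all their derivatives, uniformly in the times. Hence $|\mathcal D^jB|\le C_j$.

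Integrating over the discs bounds the expectation by $C_jk^{-j}$. Take $\epsilon(k)$ to be the supremum of the absolute values of all these expectations over wavenumbers at least $k$. ∎

### 2. Growth along a Trajectory

Lemma 1.2 says nothing about time differences below $\ell$. We control these by averaging over wavenumbers so that the resulting kernel is almost nonnegative. Positivity arguments of this kind are classical in discrepancy theory [20].

**Lemma 1.3.** *There are integers $R\ge2$ and $L_0$ with the following property. Suppose that the integers $K,L,N$ satisfy $L\ge L_0$, $N\ge4L$, and $\epsilon(K)\le N^{-2}$. Then, outside a set of $\rho$-measure at most $CL/N$,*
$$
\max_{a,\ K\le k\le RK}s_N^2(x;\psi_{a,k})\ge cL.
$$

*Proof.* Let $b_j=-1$ for $1\le j\le L$, let $b_j=1$ for $L<j\le2L$, and let $b_j=0$ otherwise. For the partial sums of $\psi=\psi_{a,k}$, define
$$
W_n=S_{n+2L}-2S_{n+L}+S_n=\sum_jb_j\psi(x_{n+j}),\qquad0\le n\le N-2L.
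$$
This second difference annihilates linear functions and has norm at most 4 on $\ell^2$. Therefore
$$
16(N+1)s_N^2\ge\sum_n|W_n|^2=Q_{\rm near}+2\operatorname{Re}Q_{\rm far}. \tag{A3}
$$
In the expansion of the squares, $Q_{\rm near}$ collects the pairs with $|j-j'|<\ell$, and $Q_{\rm far}$ collects those with $j-j'\ge\ell$.

*Distant pairs.* We can write $Q_{\rm far}=\sum_{m=1}^NZ_m$, where
$$
Z_m=\psi(x_m)\overline{M_m},\qquad M_m=\sum_{l=\ell}^{2L-1}c_{m,l}\,\psi(x_{m-l}).
$$
The coefficients $c_{m,l}=\sum_{n=0}^{N-2L}b_{m-n}b_{m-l-n}$ have absolute value at most $2L$ and vanish when $l\ge m$.

Expand $|M_m|^2$. Bound the pairs at distance less than $\ell$ trivially, and the others by Lemma 1.2. For $k\ge K$ this gives
$$
\mathbb E|Z_m|^2\le\mathbb E|M_m|^2\le(2L)^2\bigl(4L\ell+4L^2\epsilon(K)\bigr)\le CL^3.
$$
If $|m-m'|\ge\ell$, the latest time in each term of $Z_m\overline{Z_{m'}}$ exceeds the other three by at least $\ell$. Thus $|\mathbb E\,Z_m\overline{Z_{m'}}|\le(2L)^4\epsilon(K)$. Applying the Cauchy–Schwarz inequality to the remaining pairs, we obtain
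$$
\mathbb E|Q_{\rm far}|^2\le CNL^3+CN^2L^4\epsilon(K)\le CNL^3. \tag{A4}
$$

*Nearby pairs.* For a quantity $F$ depending on $(a,k)$, put
$$
[F]=\frac1{\mathcal H}\sum_{a=1}^A\sum_{k=K}^{RK}\frac{F(a,k)}k,\qquad\mathcal H=\sum_{k=K}^{RK}\frac1k\ge\ln R.
$$
For every real $\theta$,
$$
\sum_{k=K}^{RK}\frac{\cos k\theta}k\ge-\pi. \tag{A5}
$$
Indeed, it suffices to take $0<\theta\le\pi$. The terms with $k\theta<1$ are positive. Sums of $\cos k\theta$ over intervals are bounded by $1/\sin(\theta/2)\le\pi/\theta$, so summation by parts bounds the sum over $k\ge1/\theta$ by $\pi$.

The kernel $\kappa(x,x')=[\operatorname{Re}(\psi(x)\overline{\psi(x')})]$ therefore satisfies $-\pi A/\mathcal H\le\kappa\le A$. By Eq. (A2), $\kappa(x_m,x_m)\ge c_0$ along every trajectory starting in the support of $\rho$.

There are at most $4L\ell$ ordered pairs with $0<|j-j'|<\ell$, and at most $2\ell^2$ of them have $b_jb_{j'}=-1$. Each $n$ thus contributes at least
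$$
2Lc_0-4L\ell\,\pi A/\mathcal H-2\ell^2A\ge c_0L
$$
to $[Q_{\rm near}]$, once $R$ and $L_0$ are large. Consequently $[Q_{\rm near}]\ge c_0LN/2$.

*Conclusion.* By Eq. (A4) and the Minkowski and Chebyshev inequalities, $[\,|Q_{\rm far}|\,]\le c_0LN/8$ outside a set of measure $CL/N$. There Eq. (A3) gives $16(N+1)[s_N^2]\ge c_0LN/4$. The weights in $[\,\cdot\,]$ sum to $A$, and the claim follows. ∎

### 3. Proof of Proposition 1

*The random observable.* Put $N_i=2^i$ and $L_i=\lfloor2^i/i^2\rfloor$. Let $K_i$ be the least integer $K\ge i$ with $\epsilon(K)\le N_i^{-2}$. The rapid decay of $\epsilon$ implies $\ln K_i=o(i)$. Define
$$
\delta_k=k^{-\vartheta(k)},\qquad\vartheta(k)=\inf\Bigl\{\sqrt{i/\ln(RK_i)}:\ i\ge1,\ RK_i\ge k\Bigr\}.
$$
Then $\vartheta(k)\to\infty$, so $\delta_k$ decays faster than every power. On the other hand,
$$
\delta_k\ge d_i:=e^{-\sqrt{i\ln(RK_i)}}=N_i^{-o(1)}\qquad(k\le RK_i). \tag{A6}
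$$
With independent coefficients uniform on $[-1,1]$, set
$$
Y=\sum_{a,k}\delta_k\bigl(\xi_{a,k}\operatorname{Re}\psi_{a,k}+\xi'_{a,k}\operatorname{Im}\psi_{a,k}\bigr).
$$
This series converges in every $C^r$ norm, uniformly in the coefficients. Hence $Y$ ranges over a compact subset of $C^\infty(M,\mathbb R)$.

*Maps.* Since $\sum_iL_i/N_i<\infty$, the Borel–Cantelli lemma shows that $\rho$-almost every $x$ satisfies the conclusion of Lemma 1.3 for $(K_i,L_i,N_i)$ and all large $i$. Fix such an $x$, a large $i$, and a function $O_0$.

We have $s_N^2(x;\psi)=s_N^2(x;\operatorname{Re}\psi)+s_N^2(x;\operatorname{Im}\psi)$. So one of the real functions $g$ appearing in $Y$, with wavenumber at most $RK_i$, satisfies $s_{N_i}^2(x;g)\ge cL_i$.

Condition on all coefficients except that of $g$. Since $s_{N_i}$ is a seminorm, the values of this coefficient for which
$$
s_{N_i}(x;O_0+Y)\le i^{-2}d_i\sqrt{cL_i}
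$$
form a set of diameter at most $2i^{-2}$. This event has probability at most $i^{-2}$. A second application of the Borel–Cantelli lemma gives, almost surely and for all large $i$,
$$
s_{N_i}^2(x;O_0+Y)\ge c\,i^{-4}d_i^2L_i=N_i^{1-o(1)}.
$$
Equation (2) extends this to all large $N$. By Fubini's theorem, for almost every $Y$ the bound holds at $\rho$-almost every $x$.

Every point of the basin eventually enters $\{\rho>0\}$, and preimages of null sets under $f$ are null. Equation (2) therefore extends the result to almost every point of the basin.

*Flows.* The vector field is invariant under the flow, and its length is bounded above and below on $\Omega$. It therefore does not lie in $E^u$. Choose $0<\tau\le1$ so small that, for each $x\in\Omega$, the segment $\Phi_{[-2\tau,2\tau]}(x)$ lies in a flow box.

Choose $\phi$ to be constant along the flow in this box, with $d\phi|_{E^u_x}\ne0$. Let $\chi$ be a bump function that is positive at $x$ and has sufficiently small support. Then
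$$
\int_0^\tau(\chi e^{ik\phi})\circ\Phi_t\,dt=\tilde\chi e^{ik\phi},\qquad\tilde\chi=\int_0^\tau\chi\circ\Phi_t\,dt.
$$
By invariance, $d\phi|_{E^u}\neq0$ on $\Omega\cap\operatorname{supp}\tilde\chi$. Finitely many pairs $(\tilde\chi_a,\phi_a)$ thus satisfy the requirements of Appendix A 1 for $f=\Phi_\tau$.

Take the weights $\delta_k$ associated with these pairs, and build $Y$ from the functions $\chi_ae^{ik\phi_a}$. For $O=O_0+Y$, the preceding proof applies to the discrete observable $\tilde O=\int_0^\tau O\circ\Phi_t\,dt$.

The integral of $O$ changes by at most $\tau\|O\|_\infty$ within a time step. Apply Eq. (1) at each fixed offset within the steps, and integrate over the offset. For $t\ge(N+2)\tau$ this gives
$$
t\,s^2(t)\ge\tau(N+1)\Bigl(\tfrac12s_N^2(x;\tilde O)-\tau^2\|O\|_\infty^2\Bigr).
$$
Taking $N=\lfloor t/\tau\rfloor-2$ completes the proof. ∎

### 4. The Regularized AGP Norm

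Let $\Pi$ be the orthogonal projection off the affine functions in $L^2([0,t],d\tau/t)$. Put $g_\omega(\tau)=(e^{i\omega\tau}-1)/(i\omega)$ and $g_0(\tau)=\tau$. For a stationary ensemble, the spectral theorem gives
$$
\langle s^2(t)\rangle=\int\|\Pi g_\omega\|^2\,d\nu(\omega).
$$
Subtracting from $g_\omega$ either the constant $-1/(i\omega)$ or the function $\tau$ shows that, with $\mu=1/t$,
$$
\|\Pi g_\omega\|^2\le\min\Bigl\{\frac1{\omega^2},\frac{\omega^2t^4}4\Bigr\}\le\frac{4\omega^2}{(\mu^2+\omega^2)^2}.
$$
Hence $\|\mathcal A(\mu)\|^2\ge\langle s^2(1/\mu)\rangle/4$. Proposition 1 and Fatou's lemma now give Eq. (4).

## Appendix B: Mixing Systems with Bounded Drift

**Proposition 2.** *In each case below there are $\alpha$ and $w$ such that the flow (5) is strongly mixing, and every observable $O$ in the stated class satisfies $O-\langle O\rangle=Xu$ for some $u$ of the stated regularity.*

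*(a) $w,u\in C^r$ for a prescribed integer $r\ge2$, and $O\in C^\infty$. In this case, correlations of smooth observables are $O(t^{-\beta})$ with $\beta=1/[3(r+2)(r+4)]$.*

*(b) $w,u\in C^\infty$, and $O$ is Gevrey, meaning that $|\hat O(k)|\le Ce^{-|k|^b}$ for some $C,b>0$. This includes every analytic $O$.*

*(c) $w$ and $u$ are real-analytic, and $O$ is a trigonometric polynomial.*

One construction gives all three cases. We describe it and then prove three lemmas.

### 1. The Construction

Let $3\le r_1\le r_2\le\cdots$ be parameters, and put $q_1=16$. Let $q_{j+1}$ be the smallest power of 3 (for odd $j$) or of 2 (for even $j$) that is at least $q_j^{r_j+2}$. Thus
$$
q_j^5\le q_j^{r_j+2}\le q_{j+1}\le q_j^{r_j+3}. \tag{B1}
$$
Define
$$
\alpha=\Bigl(\sum_{j\text{ odd}}q_j^{-1},\ \sum_{j\text{ even}}q_j^{-1},\ 1\Bigr).
$$
Let $i(j)=1$ for odd $j$ and $i(j)=2$ for even $j$. Write $p_j/q_j$ for the partial sum of $\alpha_{i(j)}$ ending at index $j$. The integer $p_j$ equals 1 modulo the prime dividing $q_j$, so this fraction is reduced.

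Let $m_j\in\mathbb Z^3$ have $i(j)$th component $q_j$, third component $-p_j$, and remaining component zero. In the maximum norm, $|m_j|=q_j$. The numbers $\lambda_j=m_j\cdot\alpha$ satisfy
$$
q_j/q_{j+2}\le\lambda_j\le2q_j/q_{j+2},\qquad\lambda_{j+1}\le\lambda_j/3. \tag{B2}
$$
Finally, set
$$
w(x)=\prod_{j\ge1}\bigl(1+a_j\cos(2\pi m_j\cdot x)\bigr),\qquad a_j=q_j^{-r_j}. \tag{B3}
$$
Then $1/2\le w\le2$. We write $w_j$ for the product of the first $j$ factors, with $w_0=1$.

Expanding Eq. (B3) gives terms with wave vectors $m=\sum_j\varepsilon_jm_j$, where $\varepsilon_j\in\{-1,0,1\}$ and finitely many are nonzero. If the first and last nonzero indices of a term are $l$ and $l'$, then
$$
\lambda_l/2\le|m\cdot\alpha|\le3\lambda_l/2,\qquad q_{l'}/2\le|m|\le2q_{l'}. \tag{B4}
$$
In particular, $\int w\,dx=1$. The absolute values of the coefficients with last index $l'$ sum to at most $2a_{l'}$.

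The norm $\|F\|_n=\sum_k(1+|k|)^n|\hat F(k)|$ is submultiplicative and controls the $C^n$ norm. Hence
$$
\|w\|_n\le\prod_j\bigl(1+a_j(1+q_j)^n\bigr),
$$
which is finite if $r_j\ge n+1$ for all large $j$. In particular, $w\in C^2$.

### 2. Cancellation and Shear

**Lemma 2.1.** *If $k\in\mathbb Z^3$ and $0<|k|<q_J$, then $|k\cdot\alpha|\ge1/(2q_Jq_{J+1})$.*

*Proof.* Replace $\alpha_{i(J)}$ and $\alpha_{i(J+1)}$ by $p_J/q_J$ and $p_{J+1}/q_{J+1}$. This turns $k\cdot\alpha$ into an integer multiple of $1/(q_Jq_{J+1})$.

Both fractions are reduced and their denominators are coprime. The multiple can therefore vanish only if $q_J\mid k_{i(J)}$ and $q_{J+1}\mid k_{i(J+1)}$. This would force $k_1=k_2=0$, and then $k_3=0$.

The replacement changes $k\cdot\alpha$ by at most $4q_J/q_{J+2}\le1/(2q_Jq_{J+1})$. ∎

**Lemma 2.2.** *Let $e_k=e^{2\pi ik\cdot x}$ with $k\ne0$, and let $J=J(k)$ be the least index with $|k|<q_J/2$. There is a function $u_k$ with $Xu_k=e_k-\langle e_k\rangle$ such that, whenever $\|w\|_n<\infty$,*
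$$
\|u_k\|_n\le2q_{J+1}^2(1+|k|)^n\|w\|_n. \tag{B5}
$$

*Proof.* Put $F=e_k-\langle e_k\rangle$. By Eq. (B4), terms of $w$ with last index at least $J$ do not contribute to $\langle e_k\rangle$. Thus $\langle e_k\rangle=\int e_kw_{J-1}\,dx$, and the trigonometric polynomial $w_{J-1}F$ has no constant term. Its wave vectors have norm less than $q_J$, so Lemma 2.1 applies to each of them.

The remaining factor $w/w_{J-1}$ has only wave vectors $m$ with
$$
|m\cdot\alpha|\le3\lambda_J/2\le1/(4q_Jq_{J+1}).
$$
Every wave vector $m$ of $wF$ therefore satisfies $|m\cdot\alpha|\ge1/(4q_Jq_{J+1})$.

Divide each Fourier coefficient of $wF$ by $2\pi i\,m\cdot\alpha$. The result solves $\alpha\cdot\nabla u_k=wF$, and Eq. (B5) follows from $\|F\|_n\le2(1+|k|)^n$. ∎

The last lemma turns the shear into decay of correlations. Integrating by parts against a derivative along the flow is a method that Forni and Ulcigrai used for time changes of horocycle flows [21].

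**Lemma 2.3.** *Put $t_j=q_j/a_j$. For all large $j$, all $t\in[t_j,t_{j+1}]$, and all $u,G\in C^1$,*
$$
\bigl|\langle G\cdot(Xu)\circ\Phi_t\rangle\bigr|\le Cq_j^{-1/3}\|u\|_{C^1}\|G\|_{C^1}.
$$

*Proof.* We have $\Phi_t(x)=x+\tau\alpha$, where $\tau=\tau(x,t)\in[t/2,2t]$ solves $\int_0^\tau w(x+v\alpha)\,dv=t$. Write $q=q_j$, $\partial=\partial/\partial x_{i(j)}$, $\theta=2\pi m_j\cdot x$, and
$$
I_n=\int_0^\tau(\partial^nw)(x+v\alpha)\,dv,\qquad n=1,2.
$$
Implicit differentiation gives $\partial\tau=-I_1/(w\circ\Phi_t)$. Consequently,
$$
\partial(u\circ\Phi_t)=(\partial u)\circ\Phi_t-I_1\,(Xu)\circ\Phi_t, \tag{B6}
$$
$$
\partial I_1=I_2-I_1\,(\partial w/w)\circ\Phi_t. \tag{B7}
$$

We claim that, uniformly in $x$,
$$
I_n=a_j\tau\bigl(\partial^n\cos\theta+O(q^{n-1/2})\bigr). \tag{B8}
$$
Note that $a_j\tau\ge q/2$ and $\tau\ge q^4/2$. Also, by Eqs. (B2) and (B4), an exponential with first index at most $j-2$ has an integral of size $O(q)$ along any segment in the direction $\alpha$. We sort the terms of $w$ into five groups.

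1. *Last index below $j$.* The derivative $\partial$ annihilates such a term unless it contains an index with the parity of $j$. The surviving terms have first index at most $j-2$. Since $\sum_la_lq_l^2<\infty$, they contribute $O(q)=O(a_j\tau)$.
2. *The term $a_j\cos\theta$.* Its phase changes along the segment by $2\pi\lambda_j\tau=O(q/q_{j+1})$. It gives the main term in Eq. (B8), with an admissible error.
3. *First index $j-1$, last index $j$.* These contribute $O(a_{j-1}a_jq^n\tau)$. Equation (B1) and $r_{j-1}\ge3$ give $a_{j-1}\le q^{-1/2}$.
4. *First index at most $j-2$, last index $j$.* These contribute $O(a_jq^{n+1})=O(a_j\tau q^{n-3})$.
5. *Last index above $j$.* These contribute at most $C\tau\sum_{l>j}a_lq_l^2\le C\tau q_{j+1}^{2-r_j}\le C\tau q^{4-r_j^2}\le Ca_j\tau$.

This proves Eq. (B8).

Let $\eta=q^{-1/3}$. Choose a smooth cutoff $0\le\zeta\le1$ that vanishes where $|\sin\theta|\le\eta$, equals one where $|\sin\theta|\ge2\eta$, and satisfies $|\partial\zeta|\le Cq/\eta$. For large $j$, Eqs. (B7) and (B8) give, on its support,
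$$
|I_1|\ge c\,a_jtq\eta,\qquad|\partial I_1|\le Ca_jtq^2.
$$
Normalize $u$ and $G$ to have unit $C^1$ norms. The region where $\zeta\ne1$ has measure $O(\eta)$, so inserting $\zeta$ changes the correlation by $O(\eta)$. By Eq. (B6) and integration by parts,
$$
\langle\zeta G\cdot(Xu)\circ\Phi_t\rangle=\int\frac{\zeta Gw}{I_1}\,(\partial u)\circ\Phi_t\,dx+\int\partial\Bigl(\frac{\zeta Gw}{I_1}\Bigr)\,u\circ\Phi_t\,dx.
$$
Both integrals are $O(1/(a_jt\eta^2))$. Since $a_jt\ge q$, this is $O(q^{-1/3})$. ∎

### 3. Proof of Proposition 2

By Lemma 2.2, every trigonometric polynomial is a constant plus $Xu$ with $u\in C^1$. Lemma 2.3 shows that its correlation with any $C^1$ function tends to zero. Trigonometric polynomials are dense in $L^2(w\,dx)$, so the flow is strongly mixing for every choice of the parameters $r_j$.

For a general observable, take $u=\sum_{k\ne0}\hat O(k)u_k$. If $J=J(k)\ge2$, then $q_{J-1}\le2|k|$, and Eq. (B1) gives
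$$
q_{J+1}\le(2|k|)^{(r_J+3)^2}. \tag{B9}
$$
Only finitely many $k$ have $J(k)=1$.

(a) Choose $r_j=r+1$, so that $\|w\|_r<\infty$. By Eqs. (B5) and (B9), $\|u_k\|_r$ grows at most polynomially in $|k|$. The series therefore converges in $C^r$ for every smooth $O$. For $t\in[t_j,t_{j+1}]$ we have $t\le q_{j+1}^{r+2}\le q_j^{(r+2)(r+4)}$, so Lemma 2.3 gives the stated rate.

(b) Choose $r_j=j+2$, so that all the norms $\|w\|_n$ are finite. Since $J(k)\le C\ln(2|k|)$, Eq. (B9) gives $q_{J+1}\le\exp(C\ln^3(2|k|))$. For Gevrey $O$, the series converges in every $C^n$.

(c) Choose $r_j=q_j/\ln q_j$ recursively. These numbers increase and exceed 3, and $a_j=e^{-q_j}$. The norm $\sum_ke^{|k|/2}|\hat F(k)|$ is submultiplicative and finite on $w$. By the proof of Lemma 2.2, it is also finite on each $u_k$. These functions are therefore analytic, and the series for a trigonometric polynomial is a finite sum. ∎

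### 4. The Regularity Gap

Suppose that a flow of the form (5), with $\alpha_3=1$, is mixing. The observable $O=1/w$ is as regular as the flow and has mean one. Let $\nu$ be the spectral measure of $O-1$, which has no atoms. The spectral theorem gives
$$
\langle\sigma^2(t)\rangle=\int\frac1{\omega^2}\left(1-\frac{\sin^2(\omega t/2)}{(\omega t/2)^2}\right)d\nu(\omega).
$$
If this stayed bounded, Fatou's lemma would give $\int\omega^{-2}d\nu<\infty$. Then $1/w-1=Xu$ for some real $u\in L^2$. Since $\dot x_3=1/w$, the function $e^{2\pi i(x_3-u)}$ would be an eigenfunction of frequency $2\pi$, contradicting mixing. So, for flows of the form (5), the class of observables with bounded drift cannot include all functions as regular as $w$.
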